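\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Borel summability of the long-time expansion\\ for the one-dimensional nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complete series in $1/t$ and $\ln t$ that describes modified scattering for the one-dimensional Schr\"odinger equation with polynomial nonlinearity. We allow solutions of any size, provided that the first term of the series is correct. For exponentially decaying data, the coefficients grow at most factorially and a suitable truncation has error $O(e^{-ct})$. For data with Gaussian decay, the series is Borel summable and its sum is exactly the solution. It converges when there is no cubic term. It diverges factorially for every nonzero such solution of the cubic equation, and for almost every small polynomial perturbation of that equation. Summability is obtained without integrability, by complexifying the pseudo-conformal transformation.
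\end{abstract}

\section{Introduction}
This paper concerns the nonlinear Schr\"odinger equation on the line
\begin{equation}\label{nls}
i\partial_tu+\tfrac12\partial_x^2u=\sum_{n=1}^d\lambda_n|u|^{2n}u,\qquad u(0)=u_0,
\end{equation}
with real coefficients. Jendrej and Salvi \cite{JS} expanded its small solutions to any prescribed finite order as $t\to\infty$. We ask whether the whole series converges, and whether it represents the solution.

\begin{defi}
A solution $u\in C([0,\infty),H^1)$ \emph{scatters} if there are $a\in L^\infty(\R)$ and $\delta>0$ such that, with $\nu=\lambda_1|a|^2$,
\begin{equation}\label{scat}
u(t,x)=\frac{e^{\frac{ix^2}{2t}-i\nu(x/t)\ln t}}{(it)^{1/2}}\,P\Big(t,\frac xt\Big),\qquad \|P(t)-a\|_{L^\infty}=O(t^{-\delta})\quad(t\to\infty).
\end{equation}
\end{defi}

Let $\Sigma=\{\phi\in H^1:x\phi\in L^2\}$ and $\lambda'=(\lambda_2,\dots,\lambda_d)$. Scattering is known:
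\begin{itemize}
\item for all coefficients, if $u_0$ is small in $\Sigma$ (\cite[Theorem 1.1]{JS} with $N=0$, see also \cite{HN});
\item for all $u_0\in\Sigma$, if $\lambda_1>0$ and $\lambda'=0$ \cite[Theorem 1.10]{DZ03};
\item for all $u_0\in\Sigma$, if $\lambda_1=0$ and all $\lambda_n\geq0$ (a classical fact, see Remark \ref{short}).
\end{itemize}
The scattering hypothesis below is therefore automatic in these three cases.

\begin{nota}
The series for $P$ is written
\begin{equation}\label{series}
\sum_{p\geq0}P_p(t,y),\qquad P_p(t,y)=\sum_{k=0}^{2p}\frac{(\ln t)^k}{t^p}\,u_{p,k}(y),\qquad u_{0,0}=a.
\end{equation}
Its Borel transform is taken term by term:
\begin{equation}\label{borel}
B(\zeta,y)=\sum_{p\geq0}\sum_{k=0}^{2p}u_{p,k}(y)\,e_{p,k}(\zeta),\qquad e_{p,k}(\zeta)=(-\partial_z)^k\frac{\zeta^z}{\Gamma(z+1)}\Big|_{z=p}.
\end{equation}
This normalization gives $t\int_0^\infty e^{-t\zeta}e_{p,k}(\zeta)\,d\zeta=t^{-p}(\ln t)^k$.
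\end{nota}

\begin{thm}\label{main}
Let $u$ be a solution of \eqref{nls} that scatters, and let $\gamma>0$.

(i) Assume $e^{\gamma|x|}u_0\in H^1$. Then $a$ is bounded and holomorphic in a strip around $\R$. The coefficients $u_{p,k}$, computed from $a$ by the recursion \eqref{rec}, satisfy in a fixed strip
\begin{equation}\label{gevrey}
|u_{p,k}(y)|\leq C^p\,p^{\,p-k/2}\qquad(p\geq1).
\end{equation}
Moreover, there are $c_0,c>0$ such that for large $t$
\begin{equation}\label{expo}
\Big\|P(t)-\sum_{p\leq c_0t}P_p(t)\Big\|_{L^\infty}\leq Ce^{-ct}.
\end{equation}

(ii) Assume $e^{\gamma x^2}u_0\in H^1$. Then \eqref{borel} converges for small $\zeta>0$, uniformly in $y\in\R$. Its sum extends holomorphically to $\Re\zeta>0$, with at most exponential growth in each closed subsector, uniformly in $y$. There is $T_0$ such that, for all $t>T_0$ and $x\in\R$,
\begin{equation}\label{exact}
u(t,x)=\frac{e^{\frac{ix^2}{2t}-i\nu(x/t)\ln t}}{(it)^{1/2}}\;t\int_0^\infty e^{-t\zeta}\,B\Big(\zeta,\frac xt\Big)\,d\zeta.
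\end{equation}
\end{thm}

Formula \eqref{exact} has no remainder. It recovers the solution on the ray $x=yt$ from the Taylor coefficients of $a$ at the single point $y$. It applies, for instance, to every small compactly supported datum. The second theorem shows that the cubic term is what makes a summation procedure necessary.

\begin{thm}\label{div}
Let $u_0\neq0$ and $e^{\gamma x^2}u_0\in H^1$ for some $\gamma>0$.

(a) If $\lambda_1=0$ and $u$ scatters, then \eqref{series} contains no logarithms and converges to $P$, uniformly in $y\in\R$, for large $t$.

(b) If $\lambda_1\neq0$, $\lambda'=0$ and $u$ scatters, then
\begin{equation}\label{sharp}
\limsup_{p\to\infty}\frac{\ln\max_k|u_{p,k}(y)|}{p\ln p}=1\qquad\text{for almost every }y\in\R.
\end{equation}
Thus the growth $p^p$ in \eqref{gevrey} is optimal, and \eqref{series} diverges for almost every $(t,y)$.

(c) Fix $u_0$ and $\lambda_1$ as in (b). The set of $\lambda'\in\R^{d-1}$ for which the solution scatters is open. The conclusions of (b) hold for almost every $\lambda'$ in the connected component of $0$.
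\end{thm}

We do not prove that general large solutions scatter, and we do not know whether the exceptional set in (c) is empty.

We briefly recall the history. For the integrable cubic equation, Zakharov and Manakov \cite{ZM} found the leading term and Segur and Ablowitz \cite{SA} found the formal series. Deift and Zhou justified it to each finite order \cite{DZ94}, and treated the leading term for rough data \cite{DZ03} and small perturbations of the equation \cite{DZ02}; see also \cite{LY}. Without integrability, the leading term for small data is due to Hayashi and Naumkin \cite{HN}, with other proofs in \cite{LS,KP,IT}. Finite-order expansions appear in \cite{LS} for the final-state problem and in \cite{JS} for the Cauchy problem. Large final states were recently treated in \cite{KM,SW}. These works give remainders of polynomial size. To our knowledge, \eqref{expo}, \eqref{exact} and \eqref{sharp} are new even for small solutions of the integrable equation. Among the closest summability results are those of Costin and Huang \cite{CH} for the linear Schr\"odinger equation at large times, of Lutz, Miyake and Sch\"afke \cite{LMS} for the heat equation, and of Costin and Tanveer \cite{CT} for nonlinear equations at small times or large $x$.

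Several tools are borrowed. The link between Gaussian decay, the pseudo-conformal generator and analyticity at finite times is known \cite{HK,OY,HO}, and Theorem \ref{div}(a) is close to these results. Amplitude--phase systems for long-range scattering were used in \cite{GV,Ca}, in Gevrey classes in \cite{GV}. Estimates that let higher derivatives grow faster in time appear in \cite{CN}. The nilpotent structure of the linearized equation was used in \cite{BV,SW}. Our norm with decreasing radius of analyticity follows \cite{Ch}. In Section \ref{s:div}, the decay in time of the Jost solutions is a form of the global relation of \cite{Fo}.

\section{Notation and standard results}

\begin{nota}
We write $S_\eta=\{|\Im y|<\eta\}$, $\langle n\rangle=1+|n|$, $\sigma_3=\operatorname{diag}(1,-1)$, and $\osc_\ell F=\sup|F(y)-F(y')|$ over real $y,y'$ with $|y-y'|\leq\ell$. Constants may depend on the solution and the equation, but not on time or on the order of the expansion.
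\end{nota}

Fix $\chi\in C_c^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\chi(\cdot-n)=1$, and set $\Box_n=\chi(-i\partial-n)$. These operators are uniformly bounded on $L^\infty$. By Bernstein's inequality and Galilean invariance,
\begin{equation}\label{blocks}
\|\partial\Box_nF\|_\infty\leq\langle n\rangle\|\Box_nF\|_\infty,\qquad \|e^{i\tau\partial^2}\Box_nF\|_\infty\leq C\|\Box_nF\|_\infty\quad(-1\leq\tau\leq1).
\end{equation}
We also have
\begin{equation}\label{strip}
\sup_{S_\eta}|\Box_nF|\leq e^{\eta\langle n\rangle}\|\Box_nF\|_\infty\leq C_\eta\sup_{S_\eta}|F|,
\end{equation}
where $F$ is assumed holomorphic in the second inequality. Let $\mathcal M$ be the space with norm $\sum_n\|\Box_nF\|_\infty$, see \cite{BGOR}. Then $\Sigma\subset\mathcal M\subset L^\infty$. Both $\Sigma$ and $\mathcal M$ are algebras on which $e^{i\tau\partial^2}$ is a strongly continuous group. The contraction principle therefore gives the following.

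\begin{lem}\label{flow}
Consider $\partial_\sigma V=\pm\frac i2\sigma_3\partial^2V+F(\sigma,V)$ for $\C^2$-valued $V$ and real $\sigma$. Let $F$ be a polynomial in $V$ without constant term, whose coefficients are continuous in $\sigma$ and holomorphic in some parameters. The problem is locally well posed in $\Sigma$ and in $\mathcal M$. The data and parameters for which the solution exists on a given compact interval form an open set, on which the solution map is holomorphic. A solution in $\Sigma$ continues as long as it is bounded in $L^\infty$.
\end{lem}

For $\frac\pi2<\vartheta<\pi$, let $\Omega_T=\{|t|\geq T,\ |\arg t|\leq\vartheta\}$, with boundary oriented upwards.

\begin{lem}\label{lap}
(i) Let $F$ be holomorphic near $\Omega_T$, with $|F(t)|\leq K(T/|t|)^{1/2}$. Then
\[
\B F(\zeta)=\frac1{2\pi i}\int_{\partial\Omega_T}e^{t\zeta}F(t)\,\frac{dt}t
\]
is holomorphic for $|\arg\zeta|<\vartheta-\frac\pi2$ and satisfies $|\B F(\zeta)|\leq CKe^{T|\zeta|}$. For $t>T$ we have $F(t)=t\int_0^\infty e^{-t\zeta}\B F(\zeta)\,d\zeta$. Also $\B[t^{-p}(\ln t)^k]=e_{p,k}$ for $p\geq1$.

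(ii) If $\phi$ is bounded and continuous on $(0,\zeta_0]$ and $\int_0^{\zeta_0}e^{-t\zeta}\phi\,d\zeta=O(e^{-ct})$ as $t\to+\infty$, with $0<c\leq\zeta_0$, then $\phi=0$ on $(0,c)$.
\end{lem}
\begin{proof}
In (i), $\Re(t\zeta)\leq0$ on the two rays, which gives the bound. The identities follow from the formulas of Cauchy and Hankel. In (ii), the function $\int_0^ce^{t(c-\zeta)}\phi\,d\zeta$ is entire of exponential type and bounded on both axes. It is constant by the Phragm\'en--Lindel\"of principle, and it tends to $0$ as $t\to-\infty$.
\end{proof}

\begin{lem}\label{psh}
Let $\omega_p$ be plurisubharmonic on a connected open set $O\subset\C^n$, with $0\leq\omega_p\leq1+o(1)$ uniformly. Then either $\limsup_p\omega_p=1$ almost everywhere on $O\cap\R^n$, or $\limsup_p\max_E\omega_p<1$ for every compact $E\subset O$.
\end{lem}
\begin{proof}
The upper regularization $\omega^*$ of $\omega=\limsup\omega_p$ is plurisubharmonic. By the maximum principle, $\omega^*\equiv1$ or $\omega^*<1$ everywhere. In the first case $\{\omega<1\}$ is pluripolar \cite{BT}, so it meets $\R^n$ in a null set. In the second case we apply Hartogs' lemma.
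\end{proof}

\section{Main ideas of the proof}
Set $s=1/t$, $y=x/t$ and $u=(it)^{-1/2}e^{ix^2/2t}v(s,y)$. Multiplying $u_0$ by $e^{i(bx^2/2-\xi x)}$ corresponds to translating $v$ by $(b,\xi)$. Gaussian decay allows $b$ and $\xi$ to be complex. Once $\bar v$ is replaced by an independent unknown, we can solve the equation along horizontal lines in the complex $s$-plane, where it is well posed. The only singular coefficient is $\lambda_1/s$. A line with $\Im s\neq0$ passes this singularity and enters the half-plane $\Re s<0$. This yields a sector of opening larger than $\pi$ at $t=\infty$, as Borel summation requires.

The difficulty is to control large complex solutions, which have no coercive conserved quantity, on lines arbitrarily close to $s=0$. We first deduce from \eqref{scat} that the radius of analyticity of $v(s)$ is at least $s^\kappa$ with $\kappa<\frac12$. This is much larger than the dispersive length $s^{1/2}$. Their ratio then replaces the smallness of the data in a fixed point argument for an amplitude and a phase (Section \ref{s:boot}).

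Analyticity in $y$ gives \eqref{gevrey} and \eqref{expo}. By Lemma \ref{lap}(ii), the estimate \eqref{expo} identifies the series \eqref{borel} with the inverse Laplace transform of the solution (Section \ref{s:asym}). Integrability enters only in Section \ref{s:div}. There we show that subfactorial growth would prevent the Zakharov--Shabat operator from having any nonzero resonance.

\section{Preliminary computations}
\subsection{The complexified equations}
Let $G(s,\rho)=\sum_n\lambda_ns^{n-2}\rho^n$. The pair $V=(v,w)$ with $w=\bar v$ solves
\begin{equation}\label{sys}
\partial_sv=-\tfrac i2\partial_y^2v+iG(s,vw)v,\qquad \partial_sw=\tfrac i2\partial_y^2w-iG(s,vw)w.
\end{equation}
From now on $w$ is an independent unknown.

\begin{rem}\label{short}
If $\lambda_1=0$ and all $\lambda_n\geq0$, the energy $\frac12\|\partial_yv\|_2^2+\sum_n\frac{\lambda_n}{n+1}s^{n-2}\int|v|^{2n+2}$ is nondecreasing in $s$. So $v$ is bounded in $H^1$ and Lipschitz in $H^{-1}$ on $(0,1]$. Since $\|F\|_\infty\leq C\|F\|_{H^{-1}}^{1/4}\|F\|_{H^1}^{3/4}$, we get \eqref{scat} with $\delta=\frac14$.
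\end{rem}

Given functions $a,\tilde a$ of $y$, set
\[
\nu=\lambda_1a\tilde a,\qquad L=\ln t=-\ln s,\qquad P=e^{i\nu L}v,\qquad Q=e^{-i\nu L}w.
\]
We regard $P$ and $Q$ as functions of either $s$ or $t$. Then
\[
s\partial_sP=-\tfrac{is}2(\partial_y-i\nu'L)^2P+i\big(sG(s,PQ)-\nu\big)P,
\]
and $Q$ solves the same equation with $i$ replaced by $-i$. With $W_0=(a,\tilde a)$ and $W=(W^1,W^2)=(P,Q)-W_0$, this reads
\begin{equation}\label{W}
s\partial_sW-\mathcal NW=s\mathcal D(W_0+W)+\mathcal R(s,W),
\end{equation}
where
\[
\mathcal NW=i\lambda_1(\tilde aW^1+aW^2)\,(a,-\tilde a),\qquad \mathcal D=-\tfrac i2\sigma_3(\partial_y-i\sigma_3\nu'L)^2.
\]
Here $\mathcal R$ is a polynomial in $(s,W,a,\tilde a)$, and each of its monomials contains $s$ or has degree at least two in $W$. Note that $\mathcal N^2=0$.

Inserting $W=\sum_{p\geq1}s^pW_p(L,y)$ gives
\begin{equation}\label{rec}
(p-\partial_L-\mathcal N)W_p=\mathcal DW_{p-1}+\Big[\mathcal R\Big(s,\sum_{j\geq1}s^jW_j\Big)\Big]_p,
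\end{equation}
where $[\,\cdot\,]_p$ is the coefficient of $s^p$, with $L$ treated as an independent variable. The right side involves only $W_0,\dots,W_{p-1}$, and the operator on the left is invertible on polynomials in $L$. Hence \eqref{rec} has a unique polynomial solution, of the form $W_p=\sum_{k\leq2p}W_{p,k}(y)L^k$. We define $u_{p,k}$ as the first component of $W_{p,k}$. For a solution of \eqref{nls} we take $\tilde a=\bar a$ on $\R$, and the second component is then $\overline{u_{p,k}}$.

\subsection{Two basic estimates}

\begin{lem}\label{osc}
If $u$ scatters, then $\sup_{0<s\leq1}\|v(s)\|_\infty<\infty$, and there is $\alpha\in(0,\frac12)$ such that $\osc_{s^\alpha}v(s)\to0$ as $s\to0$.
\end{lem}
\begin{proof}
We may assume $\delta\leq1$. With $v^0=ae^{i\nu\ln s}$ we have $v-v^0=O(s^\delta)$, so $v$ is bounded. By \eqref{sys},
\[
\tfrac i2\partial_y^2v=-\partial_s(v-v^0)+O(s^{\delta-1})
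\]
in the sense of distributions. Take $\phi\in C_c^\infty(0,1)$ of integral one, and let $v^\flat(s)=\int\phi(\tau)v(s+s^{1+\delta/2}\tau)\,d\tau$. Then $v^\flat-v=O(s^{\delta/2})$. An integration by parts in $\tau$ gives $\partial_y^2v^\flat=O(s^{\delta/2-1})$, hence $\partial_yv^\flat=O(s^{\delta/4-1/2})$ by interpolation. We take $\alpha=\frac12-\frac\delta8$.
\end{proof}

In the next lemma, it matters that the leading constant does not depend on $m$.

\begin{lem}\label{tame}
Let $F:\C^2\to\C^2$ range over a bounded set of polynomials of fixed degree, with $|F'(V)|\leq A$ for $|V|\leq K$. For every $m\geq2$ there are $\varepsilon\in(0,1)$ and $C_m$ such that
\[
\|\partial^mF(V)\|_2\leq(A+1)\|\partial^mV\|_2+C_m\ell^{-m}\|V\|_2
\]
whenever $V\in H^m$, $\|V\|_\infty\leq K$ and $\osc_\ell V\leq\varepsilon$.
\end{lem}
\begin{proof}
Let $V_\ell$ be a mollification of $V$ at scale $\ell$, so that $\|V-V_\ell\|_\infty\leq\varepsilon$ and $\|\partial^mV_\ell\|_2\leq C_m\ell^{-m}\|V\|_2$. Put $Y=\|\partial^mV\|_2+(\varepsilon\ell)^{-m}\|V\|_2$. The Gagliardo--Nirenberg inequality, applied to $V-V_\ell$ and to $V_\ell$, gives
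\[
\|\partial^jV\|_{2m/j}\leq C_m'\,\varepsilon^{1-j/m}Y^{j/m}\qquad(1\leq j\leq m),
\]
with $C_m'$ independent of $\varepsilon$. Now $\partial^mF(V)-F'(V)\partial^mV$ is a sum of products of $r\geq2$ derivatives of $V$ of total order $m$, with bounded coefficients. By H\"older's inequality, each has $L^2$ norm at most $C_m''\varepsilon^{r-1}Y$. It remains to choose $\varepsilon$ small.
\end{proof}

\section{Local existence for complex parameters}
Fix a scattering solution with $e^{\gamma|x|}u_0\in H^1$. We keep $\lambda_1$ fixed and let $\lambda'\in\C^{d-1}$ vary near its given value $\lambda'_0$. The parameter $b$ is allowed to be nonzero only if $e^{\gamma x^2}u_0\in H^1$.

\begin{prop}\label{local}
For $(b,\xi,\lambda')$ in a complex neighborhood of $(0,0,\lambda_0')$, there is a solution $V_{b,\xi}\in C([\frac12,2],\Sigma)$ of \eqref{sys} along the line $s=\sigma+b$, $\sigma\in[\frac12,2]$, which depends holomorphically on $(b,\xi,\lambda')$. For real parameters, $V_{b,\xi}(\sigma,y)=(v,\bar v)(\sigma+b,y+\xi)$, where $v$ comes from the solution of \eqref{nls} with datum $u_0$ and coefficients $(\lambda_1,\lambda')$.
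\end{prop}
\begin{proof}
On $0\leq t\leq2$, consider
\begin{gather*}
\pm i\partial_tu_\pm+\tfrac12\partial_x^2u_\pm=\sum_n\lambda_n(1+bt)^{n-2}(u_+u_-)^nu_\pm,\\
u_+(0)=e^{i(bx^2/2-\xi x)}u_0,\qquad u_-(0)=e^{-i(bx^2/2-\xi x)}\overline{u_0}.
\end{gather*}
The data are holomorphic in $(b,\xi)$ with values in $\Sigma$. At $(0,0,\lambda_0')$ the solution is $(u,\bar u)$, so Lemma \ref{flow} gives a holomorphic family of solutions nearby. Define $V_{b,\xi}=(v_+,v_-)$ by $u_\pm=(\pm it)^{-1/2}e^{\pm ix^2/2t}v_\pm(1/t,x/t)$. It solves \eqref{sys} with $G(\sigma+b,\cdot)$. For real parameters, uniqueness gives $u_-=\overline{u_+}$ and
\[
u_+(t,x)=\frac1{\sqrt{1+bt}}\exp\Big(i\,\frac{bx^2-2\xi x-\xi^2t}{2(1+bt)}\Big)\,u\Big(\frac t{1+bt},\frac{x+\xi t}{1+bt}\Big),
\]
which is the stated identity.
\end{proof}

We continue $V_{b,\xi}$ for decreasing $\sigma$ as a maximal solution in $\Sigma$. For small real $c,c'$,
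\begin{equation}\label{shift}
V_{b+c,\xi+c'}(\sigma,y)=V_{b,\xi}(\sigma+c,y+c').
\end{equation}
Indeed, this holds near $\sigma=1$ for real parameters, hence for complex ones, and it propagates by uniqueness. By Lemma \ref{flow} and \eqref{shift}, the function
\[
V(s,y):=V_{i\Im s,\,i\Im y}(\Re s,\Re y)
\]
is holomorphic in $(y,\lambda')$ wherever it is defined, and also in $s$ in the Gaussian case. Since $\partial_yV_{b,\xi}=\partial_\xi V_{b,\xi}$, every derivative $\partial_y^mV_{b,\xi}$ is continuous in $\sigma$ and the parameters, with values in $\Sigma$.

\section{Global existence and bootstrap}\label{s:boot}
This section is devoted to the following extension result.

\begin{prop}\label{global}
(i) There are $\eta,s_0>0$, a complex ball $\Lambda$ centered at $\lambda_0'$, and bounded holomorphic functions $a,\tilde a$ on $S_{2\eta}\times\Lambda$ such that
\begin{equation}\label{half}
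|P-a|+|Q-\tilde a|\leq Cs^{1/2}\qquad(0<s\leq s_0,\ y\in S_{2\eta},\ \lambda'\in\Lambda).
\end{equation}
For real $\lambda'\in\Lambda$, the solution of \eqref{nls} scatters with profile $a$, and $\tilde a=\bar a$ on $\R$.

(ii) Let $e^{\gamma x^2}u_0\in H^1$ and $\lambda'=\lambda_0'$. For every $\vartheta\in(\frac\pi2,\pi)$ there is $\beta>0$ such that $P$ is holomorphic in $\{0<|s|<\beta,\ |\arg s|<\vartheta\}$ and satisfies $|P-a|\leq C|s|^{1/2}$ there, uniformly in $y\in\R$.
\end{prop}

The proof rests on two lemmas.

\begin{lem}\label{radius}
There are $\kappa\in(0,\frac12)$ and $K$ with the following property. For every sufficiently small $s_0$ there is $\beta\in(0,s_0)$ such that $V(s_0+b,y)$ is defined and bounded by $K$ for $|b|\leq\beta$, $|\lambda'-\lambda_0'|\leq\beta$ and $|\Im y|\leq2s_0^\kappa$.
\end{lem}
\begin{proof}
First take $b=0$ and $\lambda'=\lambda_0'$, and write $V^r=V_{0,ir}$ for real $r$. Let $K=2+\sup_{s\leq1}\|V^0(s)\|_\infty$. The nonlinearity in \eqref{sys} is $s^{-1}F_s(V)$, where $F_s$ is a bounded family of polynomials. Let $A$ be as in Lemma \ref{tame} and $\alpha$ as in Lemma \ref{osc}. Fix $m$ so large that
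\[
\alpha':=\frac{A+1+m\alpha}{m-1/2}<\frac12,
\]
and let $\varepsilon$ be given by Lemma \ref{tame}. Choose $s_1$ such that $\osc_{s^\alpha}V^0(s)\leq\varepsilon/3$ for $s\leq s_1$. Then choose $r_1>0$ such that $V^r(s_1)$ is defined and bounded in $H^m$ for $|r|\leq r_1$.

Given $s_0<s_1$ and $r_*\leq r_1$, we make the bootstrap assumption that, for $|r|<r_*$,
\begin{equation}\label{boot}
V^r\text{ exists on }[s_0,s_1]\quad\text{and}\quad\|V^r(s)-V^0(s)\|_\infty\leq\varepsilon/3\text{ there}.
\end{equation}
This holds for small $r_*$. It implies $\|V^r\|_\infty\leq K-1$ and $\osc_{s^\alpha}V^r(s)\leq\varepsilon$. The linear part of \eqref{sys} is skew-adjoint, so $\|V^r(s)\|_2\leq Cs^{-A}$. By Lemma \ref{tame},
\[
-\partial_s\|\partial_y^mV^r\|_2\leq\frac{A+1}s\|\partial_y^mV^r\|_2+Cs^{-1-A-m\alpha}.
\]
Hence $\|\partial_y^mV^r\|_2\leq Cs^{-A-1-m\alpha}$. Interpolation with the $L^\infty$ bound gives $\|\partial_yV^r\|_\infty\leq Cs^{-\alpha'}$, with $C$ independent of $s_0$ and $r_*$. Since $\partial_rV^r=i\partial_yV^r$,
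\[
\|V^r(s)-V^0(s)\|_\infty\leq C|r|s_0^{-\alpha'}.
\]
This improves \eqref{boot} if $r_*\leq cs_0^{\alpha'}$. By the continuation criterion and the openness in Lemma \ref{flow}, \eqref{boot} then holds at $|r|=r_*$ and slightly beyond. So it holds for $|r|\leq cs_0^{\alpha'}$ when $s_0$ is small. We fix $\kappa\in(\alpha',\frac12)$, and obtain $\beta$ from Lemma \ref{flow} and the compactness of $\{|r|\leq2s_0^\kappa\}$.
\end{proof}

Fix $\vartheta$ and rescale by $s=s_0\tau$, $y=s_0^\kappa z$. The small parameter is
\[
h=s_0^{1-2\kappa}.
\]
We follow a path $\tau(\sigma)=\sigma+i\beta'$ with $|\beta'|\leq\beta/s_0$. Here $\sigma$ decreases from $1$ and ranges over $I=(|\beta'|\cot\vartheta,1]$. Along such a path,
\begin{equation}\label{path}
|\tau(\sigma)|\leq C_\vartheta|\tau(\sigma')|\quad(\sigma\leq\sigma'),\qquad |\tau|\leq C_\vartheta,\qquad \int_I|\tau|^{-3/4}\,d\sigma\leq C_\vartheta.
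\end{equation}
The polynomial $\mathcal G(\tau,\cdot)=s_0G(s_0\tau,\cdot)$ has coefficients $O(1/|\tau|)$, uniformly in $s_0$. We look for $v=e^{i\theta}f$ and $w=e^{-i\theta}g$, where $\partial_\sigma\theta=\mathcal G(\tau,fg)$ and $\theta=0$ at $\sigma=1$. With $\psi=\partial_z\theta$, the system becomes
\begin{equation}\label{gauge}
\begin{aligned}
\partial_\sigma f+\tfrac{ih}2\partial_z^2f&=h\psi\,\partial_zf+\tfrac h2f\,\partial_z\psi+\tfrac{ih}2\psi^2f,\\
\partial_\sigma g-\tfrac{ih}2\partial_z^2g&=h\psi\,\partial_zg+\tfrac h2g\,\partial_z\psi-\tfrac{ih}2\psi^2g,\\
\partial_\sigma\psi&=\partial_z\mathcal G(\tau,fg).
\end{aligned}
\end{equation}

\begin{lem}\label{ck}
There is $h_0>0$, depending only on $K$, $\vartheta$, $d$ and a bound for the $|\lambda_n|$, with the following property. Let $h\leq h_0$. Suppose that at $\sigma=1$ we have $\psi=0$, and that $f,g$ are holomorphic and bounded by $K$ on $S_2$. Then \eqref{gauge} has a solution on $I$ for which $f$, $g$ and $\omega=h^{1/4}|\tau|^{1/4}\psi$ are holomorphic and bounded by $CK$ on $S_{1/2}$. It is holomorphic in $\lambda'$ if the data are.
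\end{lem}
\begin{proof}
By \eqref{path}, we can fix $c_\vartheta>0$ such that $\varrho(\sigma)=1-c_\vartheta\int_\sigma^1|\tau|^{-3/4}\geq\frac12$ on $I$. For continuous $F:I\to L^\infty$, define
\[
\|F\|_X=\sum_{n\in\mathbb Z}\ \sup_{\sigma\in I}\ e^{\varrho(\sigma)\langle n\rangle}\|\Box_nF(\sigma)\|_\infty.
\]
Since $\Box_n(\Box_{n_1}F_1\,\Box_{n_2}F_2)=0$ unless $|n-n_1-n_2|\leq3$, we have $\|F_1F_2\|_X\leq C\|F_1\|_X\|F_2\|_X$. Let $U(\sigma,\sigma')$ be a bounded scalar function times either the identity or $e^{\pm ih(\sigma-\sigma')\partial_z^2/2}$. Then, for $j=0,1$,
\begin{equation}\label{bil}
\Big\|\int_\sigma^1U(\sigma,\sigma')\,(F_1\partial_z^jF_2)(\sigma')\,\frac{d\sigma'}{|\tau(\sigma')|^{3/4}}\Big\|_X\leq C\|F_1\|_X\|F_2\|_X.
\end{equation}
Indeed, by \eqref{blocks}, the pair $(n_1,n_2)$ contributes at most the product of the corresponding terms of the two norms, times
\[
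C\sup_\sigma\int_\sigma^1\langle n_2\rangle\,e^{-(\varrho(\sigma')-\varrho(\sigma))\langle n_2\rangle}\frac{d\sigma'}{|\tau(\sigma')|^{3/4}}\leq\frac C{c_\vartheta}.
\]

Write \eqref{gauge} in Duhamel form for $(f,g,\omega)$. The free evolution has norm at most $CK$, by \eqref{blocks} and \eqref{strip}. In the first two equations, the nonlinear terms have coefficients of size $h^{3/4}|\tau|^{-1/4}$ and $h^{1/2}|\tau|^{-1/2}$. In the third, the coefficients have size $h^{1/4}|\tau(\sigma)|^{1/4}|\tau(\sigma')|^{-1}$. By \eqref{path}, all of them are at most $Ch^{1/4}|\tau(\sigma')|^{-3/4}$. Each term contains at most one derivative. By \eqref{bil}, the nonlinear part has size and Lipschitz constant $O(h^{1/4})$ on any fixed ball of $X^3$. The Picard iterates therefore converge for small $h$, uniformly in $\lambda'$, and \eqref{strip} gives the bounds on $S_{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
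Fix $s_0$ so small that both lemmas apply, and take for $(f,g)$ at $\sigma=1$ the values of $V$ given by Lemma \ref{radius}. Constants may now depend on $s_0$. The pair $(e^{i\theta}f,e^{-i\theta}g)$ solves \eqref{sys} and is bounded on compact subintervals of $I$. By uniqueness in $\mathcal M$, it agrees with $V$ on each line $\Im z=\text{const}$ in $S_{1/2}$. So $V$ exists along the whole path.

Let $2\eta=s_0^\kappa/4$. By \eqref{gauge} and Cauchy's estimates, along each path and for $y\in S_{2\eta}$,
\begin{equation}\label{fs}
|\partial_sf|+|\partial_sg|\leq C|s|^{-1/2}.
\end{equation}
On the real path this gives $(f,g)=(f_0,g_0)+O(s^{1/2})$, and then $\theta=\lambda_1f_0g_0\ln s+\theta_0+O(s^{1/2})$. The functions $f_0,g_0,\theta_0$ are bounded and holomorphic in $(y,\lambda')$. This proves \eqref{half} with $a=e^{i\theta_0}f_0$ and $\tilde a=e^{-i\theta_0}g_0$. For real $\lambda'$ and $y$ we have $w=\bar v$, so $\theta$ is real, $\tilde a=\bar a$, and the solution scatters. The profile in \eqref{scat} is unique, because $|v|$ determines $\nu$. Hence for $\lambda'=\lambda_0'$ we recover the original $a$.

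For (ii), the product $vw=fg$ is holomorphic in the sector, and its derivative is $O(|s|^{-1/2})$ by \eqref{fs}. Integrating along circular arcs from the positive axis gives $vw=|a|^2+O(|s|^{1/2})$. Thus $G(s,fg)=\nu/s+O(|s|^{-1/2})$ along every path, and $\theta-\nu\ln s$ is bounded. Differentiating $P=e^{i(\theta-\nu\ln s)}f$ along the paths, we find $\partial_sP=O(|s|^{-1/2})$. Since $P$ is holomorphic, a second integration along arcs concludes the proof.
\end{proof}

\section{Asymptotic analysis}\label{s:asym}
We now prove Theorem \ref{main}. We may assume $\eta\leq1$. On $S_\eta\times\Lambda$, the functions $a,\tilde a,\nu',\nu''$ are bounded. Let $\mathcal R^\#(z,A)$ be a scalar polynomial with nonnegative coefficients that majorizes $\mathcal R$ there, and whose monomials contain $z$ or $A^2$.

\subsection{Estimates for the coefficients}

\begin{prop}\label{coef}
On $S_{\eta/2}\times\Lambda$ we have $|W_{p,k}|\leq C^pp^{\,p-k/2}$ for $p\geq1$. Consequently there is $M$ such that
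\begin{equation}\label{terms}
|t^{-p}W_p(\ln t,y)|\leq4^{-p}\Big(\frac T{|t|}\Big)^{p/2}\qquad\text{if }|t|\geq T\geq Mp,\quad|\arg t|\leq\pi.
\end{equation}
\end{prop}
\begin{proof}
Fix $N\geq16$. For $F=\sum_kF_k(y)L^k$, we use the Nagumo norms
\[
|F|_m=\sum_kN^{k/2}\sup_{S_\eta}\,(\eta-|\Im y|)^m|F_k(y)|.
\]
They decrease with $m$ and satisfy $|F\tilde F|_{m+n}\leq|F|_m|\tilde F|_n$. Cauchy's estimate gives $|\partial_yF|_{m+1}\leq e(m+1)|F|_m$. Therefore
\[
|\mathcal DW_{p-1}|_{2p}\leq C(p^2+N)\,|W_{p-1}|_{2p-2}.
\]
On polynomials of degree at most $2p$, the operator $\partial_L$ has norm at most $2p/\sqrt N\leq p/2$. Since $\mathcal N^2=0$,
\[
(p-\partial_L-\mathcal N)^{-1}=(p-\partial_L)^{-1}+(p-\partial_L)^{-2}\mathcal N
\]
has norm at most $C/p$, whatever the size of $a$. For $1\leq p\leq N$, the numbers $A_p=N^{-p}|W_p|_{2p}$ thus satisfy
\[
A_p\leq CA_{p-1}+C\Big[\mathcal R^\#\Big(z,\sum_{j\geq1}A_jz^j\Big)\Big]_p,\qquad A_0\leq C,
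\]
with $C$ independent of $N$. They are bounded by the Taylor coefficients of the solution of $A=C'z(1+A)+C\mathcal R^\#(z,A)$ with $A(0)=0$. That solution is holomorphic near $0$ by the implicit function theorem. Hence $|W_p|_{2p}\leq(CN)^p$, and the choice $N=16p$ gives the first claim.

It follows that the left side of \eqref{terms} is at most $\big(C(p+|\ln t|^2)/|t|\big)^p$. Since $|\ln t|^2\leq C|t|^{1/2}$, the quantity in parentheses is at most $CM^{-1/2}(T/|t|)^{1/2}$.
\end{proof}

\subsection{Estimate for the remainder}
\begin{proof}[Proof of Theorem \ref{main}(i)]
Only \eqref{expo} remains. Let $c_0=1/(2M)$, let $T$ be large, and set $N=\lfloor c_0T\rfloor$ and $W^{(N)}=\sum_{p=1}^Ns^pW_p$. For $0<s\leq1/T$, put $q=(Ts)^{1/2}\leq1$. By \eqref{terms}, $|s^pW_p|\leq(q/4)^p$ for $1\leq p\leq N$. We also have $s\leq q/T$ and $sL^2\leq Cq$.

By \eqref{rec}, $W^{(N)}$ solves \eqref{W} up to the error
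\[
E=s^{N+1}\mathcal DW_N+\sum_{p>N}s^p\big[\mathcal R(s,W^{(N)})\big]_p.
\]
The Taylor series of $\mathcal R^\#(z,z/(1-z))$ converges at $z=\frac12$, so $|E|\leq C(q/2)^N$ on $S_{\eta/3}$. By \eqref{half}, $W$ and $W^{(N)}$ are both $O(q)$. Their difference $Z=W-W^{(N)}$ therefore satisfies
\[
s\partial_sZ-\mathcal NZ=H,\qquad |H|\leq|s\mathcal DZ|+Cq|Z|+|E|.
\]
Since $Z\ln s\to0$ and $\mathcal N^2=0$,
\[
Z(s)=\int_0^s\Big(1+\mathcal N\ln\frac s{s'}\Big)H(s')\,\frac{ds'}{s'}.
\]
This integral turns a bound $q^j$ for $H$ into a bound $Cq^j/j$ for $Z$.

Let $J=\lfloor c_1T\rfloor$ with $0<c_1<c_0$. For $0\leq j\leq J$, let $m_j$ be the supremum of $q^{-j}|Z|$ over $0<s\leq1/T$ and $|\Im y|<\frac\eta3-\frac{j\eta}{12J}$. Then $m_0\leq C$, and Cauchy's estimates give
\[
m_{j+1}\leq\frac{D}{j+1}\,(m_j+2^{-N}),\qquad D=C\Big(1+\frac{J^2}T\Big).
\]
Iterating, we obtain $m_J\leq C(eD/J)^J+2^{-N}e^D$. If $c_1$ is small and $T$ is large, then $eD/J\leq\frac12$ and $D\leq N/2$. Thus $m_J\leq Ce^{-cT}$. At $s=1/T$, this is \eqref{expo}.
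\end{proof}

\begin{rem}\label{finite}
By \eqref{terms} with $T=Mp$, we have $|P_p|\leq4^{-p}(Mp/t)^{N+1}$ for $2N+2\leq p\leq c_0t$. So \eqref{expo} implies $P=\sum_{p\leq N}P_p+O(t^{-N-1}(\ln t)^{2N+2})$ for every fixed $N$.
\end{rem}

\subsection{Summation of the series}
\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Proposition \ref{global}(ii), Lemma \ref{lap} applies to $P-a$ for every $\vartheta<\pi$, with $T$ depending on $\vartheta$. Hence $B_*=\B(P-a)$ is holomorphic in $\Re\zeta>0$ and has at most exponential growth in closed subsectors. For $t>T_0$,
\begin{equation}\label{rep}
P(t)-a=t\int_0^\infty e^{-t\zeta}B_*(\zeta)\,d\zeta.
\end{equation}
All bounds are uniform in $y\in\R$. It remains to identify $a+B_*$ with \eqref{borel} near $0$.

By \eqref{terms} with $T=Mp$ and Lemma \ref{lap}, $|\B P_p(\zeta)|\leq C4^{-p}e^{Mp\zeta}$ for $\zeta>0$. So $B_0=\sum_{p\geq1}\B P_p$ converges uniformly on $(0,\zeta_0]$, where $\zeta_0=(\ln2)/M$. For $p\leq c_0t$ we have $Mp\leq t/2$. Therefore
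\begin{align*}
\sum_{1\leq p\leq c_0t}P_p(t)-t\int_0^{\zeta_0}e^{-t\zeta}B_0\,d\zeta
&=\sum_{1\leq p\leq c_0t}t\int_{\zeta_0}^\infty e^{-t\zeta}\B P_p\,d\zeta-\sum_{p>c_0t}t\int_0^{\zeta_0}e^{-t\zeta}\B P_p\,d\zeta\\
&=O(e^{-t\zeta_0/2}+2^{-c_0t}).
\end{align*}
Together with \eqref{expo} and \eqref{rep}, this gives $\int_0^{\zeta_0}e^{-t\zeta}(B_*-B_0)\,d\zeta=O(e^{-ct})$. By Lemma \ref{lap}(ii), $B_*=B_0$ for small $\zeta>0$. Then \eqref{rep} is \eqref{exact}.
\end{proof}

\begin{rem}
Exponential decay does not suffice for (ii), even for the linear equation. In that case $a=\hat u_0$ and $B(\zeta,y)=\frac1\pi\int_0^\pi a\big(y+(1-i)\sqrt\zeta\cos\phi\big)\,d\phi$. For $u_0=e^{-|x|}$ and $y=1$, this function is singular at $\zeta=1$.
\end{rem}

\section{Convergence and divergence}\label{s:div}
The main step towards Theorem \ref{div} is the following rigidity statement.

\begin{prop}\label{rigid}
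Let $\lambda_1\neq0$, $\lambda'=0$ and $e^{\gamma x^2}u_0\in H^1$, and assume that $u$ scatters. If $|u_{p,k}|\leq C^pp^{\theta p}$ for all $p\geq1$ on a disc centered at $y=0$, with $0<\theta<1$, then $u_0=0$.
\end{prop}

We prove it after two lemmas, both under its hypotheses.

\subsection{Approximation beyond exponential accuracy}

\begin{lem}\label{super}
For every $\Theta\geq\pi$ there is $C$ with the following property. Let $A\geq1$, let $T$ be large depending on $A$, and set $P^T=\sum_{p\leq AT}P_p$. Then at $y=0$ and for $j=0,1$,
\begin{align}
|\partial_y^j(P^T-a)|&\leq C|t|^{-3/4}&&\text{for }|t|\geq T,\ |\arg t|\leq\Theta,\label{sup1}\\
|\partial_y^j(P^T-P)|&\leq Ce^{-AT/4}&&\text{for real }t\geq T.\label{sup2}
\end{align}
In \eqref{sup1}, $t$ lies on the Riemann surface of the logarithm.
\end{lem}
\begin{proof}
Fix $\theta'\in(\theta,1)$ and let $\epsilon=(1-\theta/\theta')/2$. If $|t|\geq M'p^{\theta'}$ with $M'$ large, then on the disc
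\[
|P_p|\leq\big(Cp^\theta|\ln t|^2/|t|\big)^p\leq(4|t|^\epsilon)^{-p}.
\]
Treating the finitely many $p<1/\epsilon$ directly, we get $|P_p|\leq C4^{-p}|t|^{-3/4}$ for all $p\geq1$ in this range of $t$. For large $T$ we have $M'(AT)^{\theta'}\leq T/2$, and \eqref{sup1} follows.

Lemma \ref{lap} now gives $|\B P_p|\leq C4^{-p}e^{M'p^{\theta'}|\zeta|}$. So for real $y$ near $0$ the Borel series converges in a whole sector, and its sum is $B$ by analytic continuation. For large $T$, the function $B-a-\sum_{1\leq p\leq AT}\B P_p$ is $O(2^{-AT})$ on $(0,A]$ and $O(e^{T\zeta/2})$ on $[A,\infty)$. Taking Laplace transforms, $|P-P^T|\leq Ce^{-AT/2}$ for $t\geq T$. Finally, $\partial_y^2(P-P^T)$ is bounded near $0$ by \eqref{half} and Cauchy's estimates, so \eqref{sup2} follows by interpolation.
\end{proof}

\subsection{Resonances of the cubic equation}
The cubic equation is the compatibility condition \cite{ZS} of
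\begin{equation}\label{lax}
\partial_x\psi=(-i\mu\sigma_3+U)\psi,\qquad\partial_t\psi=\mathbb V\psi,
\end{equation}
where
\[
U=\begin{pmatrix}0&u\\\lambda_1\bar u&0\end{pmatrix},\qquad\mathbb V=-i\mu^2\sigma_3+\mu U+\tfrac i2\sigma_3(\partial_xU-U^2).
\]
For $t>0$, $u$ is smooth and $u,\partial_xu\to0$ as $|x|\to\infty$, because all $\partial_y^mv$ lie in $\Sigma$. So for $\Im\mu>0$ the Jost solutions solve both equations in \eqref{lax}, if they are normalized by
\[
e^{i(\mu x+\mu^2t)}\psi_-\to\tbinom10\quad(x\to-\infty),\qquad e^{-i(\mu x+\mu^2t)}\psi_+\to\tbinom01\quad(x\to+\infty).
\]
From now on we evaluate them, and $\mathbb V$, at $x=0$.

\begin{lem}\label{jost}
The functions $\psi_\pm(t,\mu)$ extend to entire functions of $\mu$. For $t\geq1$ and $\mu$ in a bounded set,
\begin{equation}\label{jb}
e^{-Ct}\leq|\psi_\pm|\leq e^{Ct},\qquad\text{and}\qquad|\psi_\pm|\leq e^{C\sqrt t}\,|e^{\pm i\mu^2t}|\quad\text{if }\Im\mu>0.
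\end{equation}
If $u_0\neq0$, there are $\mu_*\neq0$ and $c_*\neq0$ such that $\psi_-(t,\mu_*)=c_*\psi_+(t,\mu_*)$ for all $t$.
\end{lem}
\begin{proof}
The last bound in \eqref{jb} follows from the Volterra equation in $x$, since $\|u(t)\|_1\leq C\|u\|_2^{1/2}\|xu\|_2^{1/2}\leq C\sqrt t$.

At $t=0$, Gaussian decay makes the Volterra series converge for every $\mu\in\C$, and the resulting solutions are nonzero. With $R=C(1+|\mu|)$ we have $\int_{|x|>R}|u_0|e^{2|\mu x|}\,dx\leq C$. Using the Volterra equation on $|x|\geq R$ and Gronwall's inequality on $|x|\leq R$, we get $|\psi_\pm(0,\mu)|\leq e^{C(1+|\mu|^2)}$.

In the proof of Proposition \ref{local}, $i\partial_\xi u_+=(x+it\partial_x)u$ at $b=\xi=0$. This function lies in $C([0,1],H^1)\cap C^1([0,1],H^{-1})\subset C^{1/4}([0,1],L^\infty)$ and vanishes at $t=x=0$. Hence $\partial_xu(t,0)=O(t^{-3/4})$ near $t=0$. So $\mathbb V$ is integrable on $(0,1]$, and it is bounded for $t\geq1$ by \eqref{half}. The equation $\partial_t\psi=\mathbb V\psi$ then gives the entire extension for all $t$, together with the two-sided bound.

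The Wronskian $\Delta(\mu)=\det(\psi_-,\psi_+)$ is independent of $t$ and entire of finite order. Its Volterra series gives the classical expansion
\[
\Delta(ir)=1+\frac{\lambda_1\|u_0\|_2^2}{2r}+o(1/r)\qquad(r\to+\infty).
\]
If $\Delta$ had no zero in $\C\setminus\{0\}$, Hadamard's theorem would give $\Delta=\mu^ne^{q(\mu)}$ with $q$ a polynomial. Since $\Delta(ir)\to1$, this forces $\Delta\equiv1$, hence $u_0=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Suppose $u_0\neq0$. Choose a simply connected, smoothly bounded domain $O\Subset\C\setminus\{0\}$ containing $i$ and $\mu_*$. Fix the branch of $\arg\mu$ on $O$ with $\arg i=\frac\pi2$. Let $R=\sup_O|\mu|^2$ and $\Theta=2\pi+2\sup_O|\arg\mu|$. Below, constants are independent of $A$ and $T$.

\emph{Step 1: a model equation in complex time.} Define $\mathbb V^T$ by replacing $P$ and $Q$ in $\mathbb V$ with their truncations at order $AT$. This matrix is traceless and holomorphic for $|t|\geq T$, $|\arg t|\leq\Theta$. By \eqref{sup2}, $|\mathbb V^T-\mathbb V|\leq Ce^{-AT/4}$ for real $t\geq T$ and $\mu\in O$. Let $U_0$ be obtained from $U$ by replacing $(P,Q)$ with $(a,\bar a)$. Since $\nu(0)$ is real, $U_0=O(|t|^{-1/2})$ and $\partial_tU_0=O(|t|^{-3/2})$. By \eqref{sup1},
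\[
\mathbb V^T=-i\mu^2\sigma_3+\mu U_0-\tfrac i2\sigma_3U_0^2+O(|t|^{-5/4}).
\]
The matrix $Y=\sigma_3U_0/(2i\mu)$ satisfies $-i\mu^2[\sigma_3,Y]=-\mu U_0$ and $\mu U_0Y=\frac i2\sigma_3U_0^2$. So the substitutions $\Psi=(1+Y)\Phi$ and $z=\mu^2t$ turn $\partial_t\Psi=\mathbb V^T\Psi$ into
\[
\partial_z\Phi=(-i\sigma_3+\mathcal E)\Phi,\qquad|\mathcal E(z,\mu)|\leq C|z|^{-5/4}.
\]
On the half-plane $\Re z\leq-RT$, with $\frac\pi2<\arg z<\frac{3\pi}2$, we solve
\[
m(z)=1+\int_0^\infty e^{-ir\sigma_3}\,(\mathcal Em)(z-r)\,e^{ir\sigma_3}\,dr
\]
by contraction. The solution is holomorphic in $(z,\mu)$ and equals $1+O(|z|^{-1/4})$. Then $\Psi=(1+Y)\,m\,e^{-iz\sigma_3}$ solves the model equation. Its determinant is constant, hence equal to $1$. Denote its columns by $\Psi_-$ and $\Psi_+$.

We continue $\Psi$ from the point $z=-RT$ to the real time $t=T$, along a path of length $O(T)$. The result is holomorphic in $\mu\in O$ and satisfies $|\Psi(T,\mu)|\leq e^{CT}$.

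\emph{Step 2: comparison with the Jost solutions.} The functions
\[
d_\pm(\mu)=\det\big(\Psi_\pm(T,\mu),\psi_\pm(T,\mu)\big)
\]
are holomorphic and bounded by $e^{CT}$ on $O$. Fix closed discs $D_\pm\subset O$ close to $i$ on which $\pm\Im\mu^2>0$ and $\Re\mu^2\leq-\frac12$. For $\mu\in D_\pm$ and real $t\geq2RT$, the point $\mu^2t$ lies in the above half-plane. Together with \eqref{jb}, this gives $|\Psi_\pm||\psi_\pm|\leq e^{CT-ct}$ for all $t\geq T$. Since $\mathbb V$ is traceless,
\[
\partial_t\det(\Psi_\pm,\psi_\pm)=\det\big((\mathbb V^T-\mathbb V)\Psi_\pm,\psi_\pm\big).
\]
Integrating from $T$ to $\infty$, we get $|d_\pm|\leq e^{CT-AT/4}$ on $D_\pm$. By the two-constants theorem, there is $\epsilon>0$, depending only on $O$, $D_\pm$ and $\mu_*$, such that
\[
|d_\pm(\mu_*)|\leq e^{CT-\epsilon AT}.
\]

\emph{Step 3: conclusion.} At $(T,\mu_*)$, the relations $\det\Psi=1$ and $\psi_-=c_*\psi_+$ give
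\[
\psi_+=-d_+\Psi_-+c_*^{-1}d_-\Psi_+.
\]
Thus $|\psi_+(T,\mu_*)|\leq e^{CT-\epsilon AT}$. For large $A$, this contradicts the lower bound in \eqref{jb}.
\end{proof}

\subsection{Proof of Theorem \ref{div}}
(a) If $\lambda_1=0$, then $G$ is a polynomial in $s$. Since $v$ is bounded, $V_{0,0}$ continues to $\sigma=0$. By Lemma \ref{flow}, $b\mapsto V_{b,0}(0)$ is holomorphic near $b=0$ with values in $\Sigma$. It equals $V(b)$ for small $b>0$. So $P=v$ is a convergent power series in $1/t$ with values in $L^\infty$. By Remark \ref{finite} and the uniqueness of asymptotic expansions, this series is \eqref{series}.

(b) For $p\geq2$, let $\omega_p=(p\ln p)^{-1}\ln\max(1,\max_k|u_{p,k}|)$. By Proposition \ref{coef}, Lemma \ref{psh} applies on $S_{\eta/2}$. Proposition \ref{rigid} excludes its second alternative, which proves \eqref{sharp}.

Suppose that, for some $y$, the series converges on a set of times of positive measure. Its terms are then uniformly bounded on a compact subset of positive measure. The Remez inequality, applied to the polynomials $\sum_ku_{p,k}(y)L^k$ of degree at most $2p$, gives $|u_{p,k}(y)|\leq C^p$. By \eqref{sharp}, such $y$ form a null set.

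(c) Openness is part of Proposition \ref{global}(i). Around each $\lambda'$ in the component, Lemma \ref{psh} applies to $\omega_p$ as a function of $(y,\lambda')\in S_{\eta/2}\times\Lambda$. If two of these balls $\Lambda$ intersect, they share an open set of real parameters, so the same alternative holds for both. By (b), the first alternative holds for the ball centered at $0$. By connectedness it holds for all of them, and Fubini's theorem concludes the proof. \qed

\begin{rem}
Divergence also occurs for every fixed equation with $\lambda_1\neq0$. Let $u_0$ be as in (b). By scaling, the solution with datum $\ell u_0(\ell x)$ corresponds to the solution with datum $u_0$ and coefficients $\ell^{2n-2}\lambda_n$. The proof of (c), with $\ell$ as the parameter, gives \eqref{sharp} for almost every small $\ell>0$.
\end{rem}

\appendix
\section{Explicit form of the first correction}
For $p=1$, the recursion \eqref{rec} gives
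\begin{align*}
u_{1,2}&=\tfrac i2(\nu')^2a,\\
u_{1,1}&=-\nu'a'-\big(\tfrac12+i\nu\big)\nu''a,\\
u_{1,0}&=u_{1,1}-\tfrac i2a''+i\big(\lambda_1\Im(\bar aa'')-(\nu\nu')'+\lambda_2|a|^4\big)a.
\end{align*}
To compare with \cite{JS}, note that the time-independent phase factor $e^{-i\varphi}$ of that paper is included here in the coefficients.

\end{document}
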